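# THE INVARIANCE PRINCIPLE FOR ASSOCIATED RANDOM FIELDS WITH INFINITE SUSCEPTIBILITY

Claude

*Autonomous unpublished manuscript*

Newman conjectured in 1980 that the central limit theorem for stationary associated random fields remains valid when the susceptibility diverges slowly. Herrndorf disproved this in 1984. We show that the conjecture holds at almost every scale, in functional form and in every dimension, if the sums are normalized by their first absolute moments. Assuming no moments, we also give a necessary and sufficient condition for the invariance principle to hold at all scales. Finally, we prove that finite susceptibility is necessary for the classical central limit theorem and for the law of the iterated logarithm. The main tool is a superadditive substitute for the variance, defined through the convex order.

**1. Introduction.** A family of real random variables is *associated* if any two bounded, coordinatewise nondecreasing functions of finitely many of its members have nonnegative covariance [Esary, Proschan and Walkup (1967)]. Ferromagnetic spin systems, percolation and random-cluster models provide the standard examples.

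For a stationary associated field $(X_j)_{j\in\mathbf Z^d}$ with zero mean and finite variance, let $S_n$ be the sum over the cube $(0,n]^d$, and let

$$K(n):=\sum_{\|j\|\le n}\operatorname{cov}(X_0,X_j),\qquad \sigma^2:=\lim_{n\to\infty}K(n),$$

where $\|j\|:=\max_s|j_s|$. The limit theory of these fields rests on the assumption of *finite susceptibility*, $\sigma^2<\infty$. Under it, Newman (1980) proved the central limit theorem (CLT), and Newman and Wright (1981, 1982) proved the weak invariance principle for $d\le2$. With higher moments and a decay rate for the covariances, Bulinski and Keane (1996) treated all $d$. Under hypotheses of the same kind, Yu (1996), Balan (2005) and Bulinski and Shashkin (2006) obtained strong invariance principles, and with them the law of the iterated logarithm (LIL).

These results leave two questions open: is finite susceptibility necessary, and what happens when it fails? Newman (1980) conjectured that $S_n/(n^dK(n))^{1/2}$ is asymptotically standard normal whenever $K$ is slowly varying. Herrndorf (1984) found a counterexample with $d=1$ and $K(n)\sim\log n$; see also Shashkin (2005). Lewis (1998) and Bulinski (2011) showed that, for slowly varying $K$, the conjectured convergence is equivalent to the uniform integrability of $S_n^2/(n^dK(n))$. This criterion needs information beyond the covariances, and it does not describe the sums when it fails.

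In this paper we answer both questions. In particular, we show that a hypothesis weaker than Newman's already forces Gaussian behavior outside a negligible set of scales.

Throughout, $d\ge1$ and $X=(X_j)_{j\in\mathbf Z^d}$ is strictly stationary and associated, with $X_0$ not a.s. constant. For a finite set $V$, let $S(V):=\sum_{j\in V}X_j$. For $t\in[0,\infty)^d$, let $[t]:=\prod_st_s$, and let $S_t$ be the multilinear interpolation of the sums $S((0,N])$ over rectangles with integer corner $N$. When $X_0$ is integrable and centered, we put

$$b_n:=\sqrt{\pi/2}\;E|S_n|,\qquad W_n(t):=S_{nt}/b_n,\quad t\in[0,1]^d .$$

We write $W$ for the standard $d$-parameter Wiener process and $G$ for a $N(0,1)$ variable. A set $\mathcal N$ of positive integers has *logarithmic density one* if $\sum_{n\in\mathcal N,\,n\le N}1/n\sim\log N$.

We consider the following conditions:

(C1) $E|X_0|<\infty$ and $EX_0=0$.

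(C2) $E|S_n|=n^{d/2+o(1)}$.

(C2′) $E|S_{2n}|/E|S_n|\to2^{d/2}$.

The lower bound in (C2) is automatic (Lemma 3.2), and $ES_n^2\le n^dK(n)$. Hence (C2) holds whenever $K(n)=n^{o(1)}$, and in particular under Newman's hypothesis. Our main result is the following.

THEOREM 1.1. *Assume* (C1). *Then* (C2) *holds if and only if*

$$W_n\xrightarrow{d}W\qquad\text{in }C([0,1]^d)\tag{1}$$

*as $n\to\infty$ along a set of logarithmic density one. In this case, with probability one,*

$$\frac1{\log N}\sum_{n\le N}\frac1n\,\delta_{W_n}\ \text{ converges weakly to the law of }W.\tag{2}$$

Both departures from Newman's formulation are needed. The Appendix gives a sequence with $K(n)\sim\log_2n$ for which $S_n/(nK(n))^{1/2}\to0$, and for which no normalization yields a nondegenerate limit along all integers.

The next two theorems assume no moments. The first says exactly when there are no exceptional scales.

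THEOREM 1.2. *The following are equivalent:*

(a) *There are constants $a_n$ and $c_n>0$ such that $(S_{nt}-a_n[t])/c_n\xrightarrow{d}W(t)$ in $C([0,1]^d)$.*

(b) *There are constants $a_n$ and $c_n>0$, with $c_{2n}/c_n\to2^{d/2}$, such that $(S_n-a_n)/c_n$ has a nondegenerate limit law.*

(c) *$X_0$ is integrable and the centered field satisfies* (C2′).

*In this case the centered field satisfies* (1) *along all integers.*

THEOREM 1.3. (a) *The sequence $(S_n-a_n)/n^{d/2}$ is tight for some constants $a_n$ if and only if $EX_0^2<\infty$ and $\sigma^2<\infty$.*

(b) *If $\limsup_n|S_n|/(n^d\log\log n)^{1/2}<\infty$ a.s., then $EX_0=0$, $EX_0^2<\infty$ and $\sigma^2<\infty$.*

Part (b) extends Strassen's (1966) converse to the LIL. Thus, for strictly stationary fields, finite susceptibility is necessary for the strong invariance principles quoted above.

Behind these theorems is a nonasymptotic fact: every non-Gaussian scale forces a definite amount of extra growth. Let $\mathrm d_1$ be the $L^1$-Wasserstein distance between laws, and let $\Delta_n:=\mathrm d_1(S_n/b_n,G)$.

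THEOREM 1.4. *Assume* (C1). *There is a constant $C$, depending only on $d$, such that for all $J\ge0$ and $0<\varepsilon<1$,*

$$\#\{0\le j\le J:\Delta_{2^j}>\varepsilon\}\le C\varepsilon^{-11}\log\frac{20\,E|S_{2^J}|}{2^{Jd/2}E|X_0|}.$$

We have not tried to optimize the exponent 11.

As an illustration, take the critical free random-cluster measure with $q=2$ on $\mathbf Z^4$. Let $X_j$ be the centered number of open edges leaving $j$ in the positive directions. This field is associated. By the Edwards–Sokal coupling, the covariance of two distinct edges is a constant multiple of the Ising energy covariance [Grimmett (2006)]. The Lebowitz (1974) inequality and the infrared bound $\langle\sigma_0\sigma_x\rangle\le C\|x\|^{-2}$ [Fröhlich, Simon and Spencer (1976), Sokal (1982)] then give $K(n)=O(\log n)$. So Theorem 1.1 applies at the critical point, and $\Delta_{2^j}\le\varepsilon$ for all but $O(\varepsilon^{-11}\log J)$ values of $j\le J$.

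The normalization $b_n$ comes from Dehling, Denker and Philipp (1986), who used it for mixing sequences. For independent variables, limit theorems in logarithmic density were studied by Berkes and Dehling (1993) and Berkes (1995). For associated sequences with finite susceptibility, the almost sure CLT is due to Peligrad and Shao (1995).

Section 2 describes the method, and Sections 3–6 carry it out. An elementary lemma and the example are placed in the Appendix.

**2. Description of the method.** The variance of an associated field is superadditive, and near-additivity implies near-independence. When $\sigma^2=\infty$, however, the variance may be carried by events too rare to affect the law of $S_n$. We therefore look for a superadditive quantity that ignores such events.

For centered integrable variables, write $U\preceq Y$ if $E(U-x)_+\le E(Y-x)_+$ for all $x$. This is the *convex order*. We use the following standard facts [Shaked and Shanthikumar (2007), Section 3.A].

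- $U\preceq Y$ if and only if $E\varphi(U)\le E\varphi(Y)$ for every convex $\varphi$.
- $U\preceq Y$ if and only if the quantile functions satisfy $\int_u^1q_U\le\int_u^1q_Y$ for all $u\in(0,1)$.
- The order is preserved under sums of independent variables and under mixtures.
- If $U\preceq Y$, there is a coupling with $E(Y\mid U)=U$ [Strassen (1965)]. Hence $\mathrm d_1(U,Y)^2\le EY^2-EU^2$ when $Y\in L^2$.

Call a centered variable $\zeta$ *admissible* if $E\zeta^4\le5(E\zeta^2)^2<\infty$. The *effective variance* of $Y$ is

$$\gamma(Y):=\sup\{E\zeta^2:\ \zeta\preceq Y,\ \zeta\text{ admissible}\}.$$

Under (C1), we put

$$\gamma_n:=\gamma(S_n),\qquad\chi_n:=\gamma_n/n^d,\qquad e_j:=\log(\chi_{2^{j+1}}/\chi_{2^j}).$$

The quantity $\chi_n$ replaces $K(n)$. We will see that $\gamma$ is superadditive and comparable to $(E|Y|)^2$. So $e_j\ge0$, and (C2) says that the $e_j$ have Cesàro mean zero.

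The constant 5 exceeds the Gaussian kurtosis 3, and this leaves some room. A sum of many independent admissible variables is nearly Gaussian. If $S_n$ dominates such a sum but is far from it in law, the room can be used to build an admissible minorant with larger variance. Thus $S_n$ is nearly Gaussian wherever $\chi$ is nearly constant. We call an infinite set $\mathcal J$ of integers *good* if, for each fixed $i\in\mathbf Z$,

$$e_{j+i}\to0\qquad\text{as }j\to\infty,\ j\in\mathcal J .$$

Section 3 proves the Gaussian estimate and finds good sets. Section 4 proves (1) along good sets. Section 5 shows that distant scales decorrelate, which gives (2). Section 6 shows that tightness forces uniform integrability, which gives the converse statements.

The comparison of associated and independent sums in the convex order is known [Denuit, Dhaene and Ribas (2001)]. Boutsikas and Vaggelatou (2002) used it to bound distances between laws by differences of ordinary variances.

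In Sections 3–5 we assume (C1). In Sections 3 and 4, $C$ denotes constants depending only on $d$. A "nondecreasing function of $X$" always depends on finitely many coordinates. Note that $-X$ satisfies the same assumptions as $X$.

**3. The "good" scales.** The first lemma is proved in the Appendix.

LEMMA 3.1. (a) *Let $U_1,\dots,U_k$ be centered, integrable, nondecreasing functions of $X$. Let $U_1',\dots,U_k'$ be independent with the same marginal laws. Then $\sum U_i'\preceq\sum U_i$.*

(b) *If $Y$ is centered and $\eta$ is uniform on $\{-1,1\}$, then $\frac12E|Y|\,\eta\preceq Y$.*

Part (a) and Jensen's inequality give $U_1\preceq U_1+U_2$. Hence, if $F$ and $S(V)-F$ are both nondecreasing functions of $(X_j)_{j\in V}$, then

$$F-EF\preceq S(V).\tag{3}$$

In particular, $S(V')\preceq S(V)$ for $V'\subseteq V$.

LEMMA 3.2. *For every centered $Y$ and all disjoint finite sets $V,V'$,*

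$$\tfrac14(E|Y|)^2\le\gamma(Y)\le5(E|Y|)^2,\tag{4}$$

$$\gamma(S(V\cup V'))\ge\gamma(S(V))+\gamma(S(V')).\tag{5}$$

*Consequently, $E|S_n|\ge n^{d/2}E|X_0|/\sqrt{20}$, and*

$$\chi_n\le\chi_{kn},\qquad\chi_{2n}\le C\chi_n,\qquad\chi_m\ge(1-n/m)^d\chi_n\quad(m\ge n).\tag{6}$$

*If $V$ is a rectangle with sides at most $n$, then*

$$\gamma(S(V))\le2^d|V|\chi_n.\tag{7}$$

PROOF. The lower bound in (4) follows from Lemma 3.1(b). If $\zeta\preceq Y$ is admissible, Hölder's inequality gives

$$(E\zeta^2)^3\le(E|\zeta|)^2E\zeta^4\le5(E|Y|)^2(E\zeta^2)^2,$$

which proves the upper bound.

Let $\zeta\preceq S(V)$ and $\zeta'\preceq S(V')$ be independent and admissible, with variances $v$ and $v'$. Then $\zeta+\zeta'\preceq S(V\cup V')$ by Lemma 3.1(a). Also,

$$E(\zeta+\zeta')^4\le5v^2+6vv'+5v'^2\le5(v+v')^2.$$

This proves (5).

The bound $\chi_{2n}\le C\chi_n$ follows from (4) and $E|S_{2n}|\le2^dE|S_n|$. The remaining claims follow from (4) and (5) by packing disjoint translates into a cube. For (7), note that $(0,n]^d$ contains at least $2^{-d}n^d/|V|$ disjoint translates of $V$. □

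The next lemma is the key step.

LEMMA 3.3. *Suppose that $U\preceq Y$, $EU^2=1$, $EU^4\le4$ and $\gamma(Y)\le1+\delta$, where $0<\delta\le1$. Then $\mathrm d_1(U,Y)\le C\delta^{1/10}$.*

PROOF. By (4), $E|Y|\le3$. We may therefore assume that $\delta$ is small enough for $p:=\delta^{2/5}$ to satisfy $p\le1/4$ and $9\delta/p^2\le1/2$.

Realize $U$ and $Y$ as their quantile functions on $(0,1)$. Define $\bar U$ and $\bar Y$ by replacing these functions, on each of $(0,p)$ and $(1-p,1)$, by their averages there. The quantile description of the convex order gives $\bar U\preceq\bar Y\preceq Y$. Moreover, $|\bar Y|\le3/p$.

Let $v:=E\bar Y^2$. We claim that

$$v\le1+18\delta/p^2\le2.\tag{8}$$

Suppose that $v>1$, and put $\lambda:=p^2/(9v)$. Let $\zeta$ have the law of $\bar Y$ with probability $\lambda$ and the law of $U$ otherwise. Then $\zeta\preceq Y$, and

$$E\zeta^2=1+\lambda(v-1)\ge1,\qquad E\zeta^4\le4+9\lambda v/p^2=5 .$$

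So $\zeta$ is admissible, and hence $\lambda(v-1)\le\delta$. This says that $1-1/v\le9\delta/p^2\le1/2$, which gives (8).

By the Cauchy–Schwarz inequality, $E\bar U^2\ge\int_p^{1-p}q_U^2\ge1-3\sqrt p$. Therefore

$$\mathrm d_1(\bar U,\bar Y)^2\le v-E\bar U^2\le18\delta/p^2+3\sqrt p\le21\delta^{1/5}.$$

It remains to undo the averaging. On $(1-p,1)$ we have $q_Y\ge-E|Y|/(1-p)\ge-4$. Hence

$$\int_{1-p}^1|q_Y|\le\int_{1-p}^1\bar Y+8p\le\sqrt{pv}+8p .$$

The same bound holds on $(0,p)$. By (8), $E|Y-\bar Y|\le C\sqrt p$. Finally, $E|U-\bar U|\le C\sqrt p$ because $EU^2=1$. □

LEMMA 3.4. *For $m\ge2n$,*

$$\Delta_m+\left|\frac{b_m}{\sqrt{\gamma_m}}-1\right|\le C\left(\frac nm+\log^+\frac{\chi_m}{\chi_n}\right)^{1/10}.$$

PROOF. Let $\delta$ be the expression in parentheses. The left side is bounded by (4), so we may assume that $\delta$ is small.

Choose an admissible $\zeta\preceq S_n$ with $E\zeta^2\ge(1-\delta)\gamma_n$. Let $k:=\lfloor m/n\rfloor$, let $U$ be a sum of $k^d$ independent copies of $\zeta$, and let $v:=EU^2$. Then $U\preceq S_{kn}\preceq S_m$, and

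$$EU^4\le(3+2k^{-d})v^2\le4v^2,\qquad(1-\delta)^{d+1}e^{-\delta}\gamma_m\le v\le\gamma_m .$$

Lemma 3.3 gives $\mathrm d_1(S_m/\sqrt v,U/\sqrt v)\le C\delta^{1/10}$.

The normalized sum of $r$ i.i.d. centered variables $\xi_i$ with unit variance is within $E|\xi_1|^3/\sqrt r$ of $G$ in $\mathrm d_1$ [Goldstein (2010)]. Hence $\mathrm d_1(U/\sqrt v,G)\le C\delta^{1/2}$, and so $\mathrm d_1(S_m/\sqrt v,G)\le C\delta^{1/10}$. Comparing first absolute moments gives $|b_m/\sqrt v-1|\le C\delta^{1/10}$. Both claims follow. □

PROOF OF THEOREM 1.4. With $C\ge1$ as in Lemma 3.4, let $\eta:=\frac12(\varepsilon/C)^{10}$. Let $h$ be the least integer with $2^{-h}\le\eta$. If $j\ge h$ and $\Delta_{2^j}>\varepsilon$, the lemma gives $e_{j-h}+\dots+e_{j-1}>\eta$.

The $e_i$ are nonnegative, and each occurs in at most $h$ of these sums. So the number of such $j\le J$ is at most $h\eta^{-1}\log(\chi_{2^J}/\chi_1)$. Add $h$ for the indices $j<h$, and use (4) and $h=O(1/\varepsilon)$. □

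LEMMA 3.5. (a) *Under* (C2), *there is a good set of natural density one.*

(b) *Under* (C2′), *$e_j\to0$; that is, the set of all positive integers is good.*

PROOF. (a) By (4), $\sum_{j<J}e_j=o(J)$. By (6), the $e_j$ are bounded. So the bounded nonnegative sequence $\sum_{i\ge0}2^{-|i-j|}e_i$ has Cesàro mean zero. It therefore tends to zero along a set of density one, and this set is good.

(b) Let $s_j:=b_{2^j}/2^{jd/2}$, so that $s_{j+1}/s_j\to1$. Fix large integers $h$ and $r$. By (4), $\sum_{|i-j|\le rh}e_i\le C$ for all large $j$. Hence there are indices $i_1\le j<i_2$, both within $rh$ of $j$, such that

$$e_{i-h}+\dots+e_{i-1}\le C/r\qquad\text{for }i=i_1,i_2 .$$

At these two indices, Lemma 3.4 gives $|s_i/\sqrt{\chi_{2^i}}-1|\le C(2^{-h}+1/r)^{1/10}$. Now $e_j\le\log(\chi_{2^{i_2}}/\chi_{2^{i_1}})$ and $s_{i_2}/s_{i_1}\to1$. Therefore $\limsup e_j\le C(2^{-h}+1/r)^{1/10}$. Let $h,r\to\infty$. □

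**4. The invariance principle.** For tightness we need a maximal inequality that uses only first moments. For a rectangle $V=(a,b]$, let

$$M(V):=\max_{a\le c\le b}S((a,c]),\qquad M^*(V):=\max_{a\le c\le b}|S((a,c])|,$$

where empty sums are zero. We combine (3) with the classical bisection method [see Móricz (1983)].

LEMMA 4.1. *We have $M(V)-EM(V)\preceq S(V)$. If the sides of $V$ are at most $n$, then $EM^*(V)\le C(|V|\chi_n)^{1/2}$.*

PROOF. For $0\le r\le d$, let $M_r(V)$ be the maximum of $0$ and the sums $S((a,c])$ with $c_s=b_s$ for all $s>r$. Thus $M_0(V)=S(V)_+$ and $M_d(V)=M(V)$. Both $M_r(V)$ and $S(V)-M_r(V)$ are nondecreasing functions of $X$. By (3),

$$M_r(V)-EM_r(V)\preceq S(V).\tag{9}$$

By (4), (6) and (7), there is $A\le C\sqrt{\chi_n}$ such that $E|S(R)|\le A|R|^{1/2}$ for every rectangle $R$ with sides at most $2n$. After enlarging $V$, we may assume that its sides are powers of two not exceeding $2n$. For such rectangles we show that

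$$EM_r(V)\le C_rA|V|^{1/2},\qquad C_0:=1,\quad C_r:=3(C_{r-1}+1).$$

We use induction on $r$ and, for fixed $r$, on the length of the $r$th side. If this length is 1, then $M_r(V)=M_{r-1}(V)$. Otherwise, bisect $V$ in direction $r$ into a lower half $V'$ and an upper half $V''$. Then

$$M_r(V)\le M_{r-1}(V')+\max\{M_r(V'),M_r(V'')\}.$$

By stationarity and (9), the expectation of the last maximum is at most

$$EM_r(V')+2E(M_r(V')-EM_r(V'))_+\le EM_r(V')+E|S(V')| .$$

Hence

$$EM_r(V)\le(C_{r-1}+C_r+1)A(|V|/2)^{1/2}\le C_rA|V|^{1/2}.$$

Applying the result to $X$ and $-X$ bounds $EM^*(V)$. □

THEOREM 4.2. *If $\mathcal J$ is good, then* (1) *holds along the integers in $\bigcup_{j\in\mathcal J}[2^j,2^{j+1})$, and $b_n^2\sim\gamma_n$ along this set.*

PROOF. All limits in $n$ are taken along this set. Fix $k\ge1$ and write $n_k:=\lfloor n/k\rfloor$.

We begin with a single cube. Let $2^j\le n<2^{j+1}$, let $m\in\{n,n_k\}$, and let $h$ be large and fixed. By (6), for large $n$,

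$$(1-2k2^{-h})^d\chi_{2^{j-h}}\le\chi_m\le(1-2^{1-h})^{-d}\chi_{2^{j+h}} .$$

Since $\mathcal J$ is good and $h$ is arbitrary, $\chi_{n_k}/\chi_n\to1$ for every $k$. Apply Lemma 3.4 to the scales $n_k$ and $n_{kk'}$, and let $k'\to\infty$. We obtain $b_n^2\sim\gamma_n$ and

$$\mathrm d_1(S_{n_k}/b_n,\ k^{-d/2}G)\to0\qquad\text{for every }k.\tag{10}$$

Next, divide $(0,kn_k]^d$ into $k^d$ cubes $Q_z$ of side $n_k$. The rest of $(0,n]^d$ consists of at most $d$ rectangles of volume at most $kn^{d-1}$. By (4) and (7), its sum is $o(b_n)$ in $L^1$.

Let $(\eta_z)$ be any limit in distribution of the vectors $(S(Q_z)/b_n)_z$. It is associated, since association is preserved under weak limits. By (10), each $\eta_z$ is $N(0,k^{-d})$ and $\sum_z\eta_z$ is $N(0,1)$. So the covariances between distinct $\eta_z$, which are nonnegative, add up to zero. Uncorrelated associated variables are independent [Newman and Wright (1981), Theorem 1]. Hence the values of $W_n$ at the points $n_kz/n$, $z\in\{0,\dots,k\}^d$, converge jointly to the values of $W$ at the points $z/k$.

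It remains to prove tightness. Consider the slab $V:=(0,n_k]\times(0,n]^{d-1}$. Up to an error $o(b_n)$ in $L^1$, $S(V)$ is the sum of $k^{d-1}$ of the variables $S(Q_z)$. Therefore $S(V)/b_n\to k^{-1/2}G$ in $\mathrm d_1$.

Fix $\varepsilon>0$. By Lemma 4.1, $EM(V)\le Ck^{-1/2}b_n\le\varepsilon b_n$ if $k$ is large. The same lemma then gives

$$P(M(V)>3\varepsilon b_n)\le\varepsilon^{-1}E(S(V)/b_n-\varepsilon)_+\longrightarrow\varepsilon^{-1}E(k^{-1/2}G-\varepsilon)_+ .$$

The limit is $o(1/k)$ as $k\to\infty$. The same estimate holds for $-X$ and for slabs in the other directions.

For large $n$, the cube $(0,n]^d$ is covered in each direction by $k+1$ consecutive slabs. If $\|t-t'\|\le1/(2k)$, then $|S_{nt}-S_{nt'}|$ is at most $3d$ times the largest value of $M^*$ over these $d(k+1)$ slabs. A union bound gives

$$\lim_{k\to\infty}\limsup_nP\Big(\sup_{\|t-t'\|\le1/(2k)}|W_n(t)-W_n(t')|>9d\varepsilon\Big)=0 .$$

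Since $W_n(0)=0$, the sequence is tight, and (1) follows. □

PROOF OF THE EQUIVALENCE IN THEOREM 1.1. Under (C2), apply Lemma 3.5(a) and Theorem 4.2. If $\mathcal J$ has density one, the corresponding union of dyadic intervals has logarithmic density one.

Conversely, suppose that (1) holds along a set $\mathcal N$ of logarithmic density one. Since $E|S_n/b_n|=E|G|$, the variables $S_n/b_n$, $n\in\mathcal N$, are uniformly integrable. So are the variables $S_{\lfloor n/2\rfloor}/b_n$, because $S_{\lfloor n/2\rfloor}\preceq S_n$. Hence $b_n/b_{\lfloor n/2\rfloor}\to2^{d/2}$ along $\mathcal N$. For all $n\ge2$, this ratio lies in $[1,3^d]$.

With $\beta(x):=\log b_{\lfloor x\rfloor}$, it follows that

$$\beta(N)\log2+O(1)=\int_2^N\{\beta(x)-\beta(x/2)\}\frac{dx}x=\Big(\frac d2\log2+o(1)\Big)\log N .$$

This is (C2). □

**5. The almost sure limit.** For $w\in C([0,1]^d)$ and a rectangle $R\subseteq[0,1]^d$, let $w(R)$ be the increment of $w$ over $R$. Let $w^*(R):=\sup|w(R')|$, the supremum being over rectangles $R'\subseteq R$.

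A *test function* is a $[0,1]$-valued Lipschitz function of finitely many of the quantities $w(R)$ and $w^*(R)$. In this section, $C$ may also depend on the number of these quantities and on the Lipschitz constant.

LEMMA 5.1. *If $f,g$ are test functions and $km\le n$, then*

$$|\operatorname{cov}(f(W_m),g(W_n))|\le C\{(km/n)^{1/2}+k^{-d/2}(\chi_{km}/\chi_m)^{1/2}\}.$$

PROOF. Write $f_m:=f(W_m)$ and $g_n:=g(W_n)$. A superscript $z$ means that the field is shifted by $z$, where $z$ ranges over $m\{0,\dots,k-1\}^d$. Let $l:=km$.

For each rectangle $R$, the symmetric difference of $nR$ and $nR+z$ is covered by $2d$ lattice slabs with sides at most $4n$ and volume at most $Cln^{d-1}$. A subrectangle of either set is the disjoint union of a subrectangle of the other and at most $d$ rectangles, each lying in one of the slabs. The interpolated sum over a subrectangle of a slab $V$ is at most $2^dM^*(V)$ in absolute value. Lemma 4.1 and (6) therefore give

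$$E|g_n^z-g_n|\le C(l/n)^{1/2}.$$

The function $F:=\sum_zf_m^z$ has Lipschitz constant at most $L:=C/b_m$ in each variable $X_j$, $j\in(0,l]^d$. So $LS_l+F$ and $LS_l-F$ are nondecreasing. By (3), $LS_l+F-EF\preceq2LS_l$. Hence

$$E|F-EF|\le3LE|S_l|\le Ck^{d/2}(\chi_{km}/\chi_m)^{1/2}.$$

By stationarity, $\operatorname{cov}(f_m,g_n)=k^{-d}\sum_z\operatorname{cov}(f_m^z,g_n^z)$. This differs from $k^{-d}\operatorname{cov}(F,g_n)$ by at most $C(l/n)^{1/2}$, and $|\operatorname{cov}(F,g_n)|\le E|F-EF|$. □

For $j\ge2$, let $h_j:=\lceil\log_2j\rceil+1$. Call $j$ *regular* if

$$e_j+\dots+e_{j+h_j-1}\le\tfrac12\log j .$$

Under (C2), these sums add up to $o(J\log J)$ over $J<j\le2J$. So the regular integers have density one.

If $j$ is regular and $2^j\le m<2^{j+1}$, then (7) gives $\chi_{jm}/\chi_m\le Cj^{1/2}$. Taking $k=j$ in Lemma 5.1, we get

$$|\operatorname{cov}(f(W_m),g(W_n))|\le C\{(jm/n)^{1/2}+j^{-1/4}\},\qquad n\ge jm.\tag{11}$$

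PROOF OF (2). Fix a test function $f$. Let $D_J$ be the sum of $\{f(W_n)-Ef(W_n)\}/n$ over those $n<2^J$ for which $\lfloor\log_2n\rfloor$ is regular. Using (11) when $n\ge jm$ and the bound 1 otherwise, we find

$$ED_J^2\le C\sum_{j\le J}(1+\log j+Jj^{-1/4})\le CJ^{7/4}.$$

By Chebyshev's inequality and the Borel–Cantelli lemma, $D_J/J\to0$ a.s. along $J=i^5$.

The summands are bounded by $1/n$, consecutive fifth powers have ratio tending to one, and the omitted $n$ have logarithmic density zero. Moreover, $Ef(W_n)\to Ef(W)$ along a set of logarithmic density one. It follows that

$$\frac1{\log N}\sum_{n\le N}\frac1nf(W_n)\to Ef(W)\qquad\text{a.s.}$$

This holds simultaneously for any countable family of test functions. Choose a countable family of functions of the $w(R)$ that determines convergence of the finite-dimensional distributions at rational points. Add, for each $k$, the function $\min\{1,\max_Rw^*(R)\}$, where $R$ ranges over the $dk$ slabs of width $1/k$. These functions control the modulus of continuity, and their expectations under $W$ tend to zero as $k\to\infty$. So the measures in (2) are a.s. tight, and their only limit point is the law of $W$. □

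**6. The converse results.** We now drop (C1), and constants may depend on the field. The next lemma recovers moments from tightness alone.

LEMMA 6.1. *Suppose that $(S_n-a_n)/c_n$ is tight and that $\limsup c_{2n}/c_n<2^d$. Then $(S_n-a_n)/c_n$ is uniformly integrable. In particular, $E|X_0|<\infty$.*

PROOF. After multiplying $c_n$ by a constant, we may assume that $P(|S_n-a_n|>c_n)\le2^{-d-3}$ for all $n$. There is $\rho<1$ such that $2^{-kd}c_{2^kn}\le C\rho^kc_n$ for all $k$ and $n$. Given an integer $h\ge0$, choose $A$ so that $P(|S_n-a_n|>Ac_n)\le2^{-hd-1}$ for all $n$.

Fix $n$. Divide $(0,2^kn]^d$ into cubes $Q$ of side $n$, and put

$$T_k:=\sum_Q(S(Q)-a_n-Ac_n)_+ .$$

Both $T_k$ and $S_{2^kn}-T_k$ are nondecreasing functions of $X$. Let $r_k$ be a median of the latter, and let $m_k:=a_{2^kn}-r_k$. By association,

$$\tfrac12P(T_k>m_k+y)\le P(T_k>m_k+y,\ S_{2^kn}-T_k\ge r_k)\le P(S_{2^kn}>a_{2^kn}+y).$$

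The lower tails satisfy the analogous inequality. Hence, for $y>0$,

$$P(|T_k-m_k|>y)\le2P(|S_{2^kn}-a_{2^kn}|>y).\tag{12}$$

Now $T_{k+1}$ is a sum of $2^d$ variables distributed as $T_k$. By (12) and a union bound over $2^d+1$ events,

$$|m_{k+1}-2^dm_k|\le c_{2^{k+1}n}+2^dc_{2^kn}.$$

Also, $P(T_h=0)\ge1/2$, so (12) gives $|m_h|\le c_{2^hn}$. Therefore $2^{-kd}m_k$ converges to a limit $\mu$ with $|\mu|\le C\rho^hc_n$. By (12) and tightness, $2^{-kd}T_k\to\mu$ in probability.

For every $L>0$, concavity and stationarity give

$$E\min(T_0,L)\le E\min(2^{-kd}T_k,L)\longrightarrow\min(\mu,L).$$

Letting $L\to\infty$, we obtain $E(S_n-a_n-Ac_n)_+\le C\rho^hc_n$. Here $C$ does not depend on $n$ or $h$. The same argument applies to $-X$, and $h$ is arbitrary. □

PROOF OF THEOREM 1.2. Suppose that (a) holds. Evaluate the process with index $2n$ at $t=(1/2,\dots,1/2)$, and the process with index $n$ at $t=(1,\dots,1)$. The convergence of types theorem gives $c_{2n}/c_n\to2^{d/2}$. So (b) holds.

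Suppose that (b) holds, with limit $Z$. By Lemma 6.1, $X_0$ is integrable and $E|S_n-ES_n|/c_n\to E|Z-EZ|>0$. This gives (c).

Finally, (c) implies (1) along all integers, by Lemma 3.5(b) and Theorem 4.2. This gives (a). □

PROOF OF THEOREM 1.3. (a) Sufficiency follows from Chebyshev's inequality. For necessity, Lemma 6.1 shows that $X_0$ is integrable. After centering, it also shows, with (4), that $\chi:=\sup_n\chi_n<\infty$.

Fix $n$ and $L$, and let $\zeta$ be the centered version of $\max(-L,\min(S_n,L))$. By (3), $\zeta\preceq S_n$. Since $\zeta$ is bounded, a sum of $k^d$ independent copies of it is admissible for large $k$. By Lemma 3.1(a), $k^dE\zeta^2\le\gamma_{kn}$. Letting $L\to\infty$, we obtain

$$ES_n^2\le n^d\chi.\tag{13}$$

Thus $EX_0^2<\infty$. Since the covariances are nonnegative, $\sigma^2=\lim_nES_n^2/n^d\le\chi$.

(b) Let $c_n:=(n^d\log\log(n+16))^{1/2}$. The sequence $S_n/c_n$ is tight, so $E|S_n|\le Cc_n$ by Lemma 6.1. In particular, (C1) and (C2) hold. By (13), it suffices to show that $\chi_n$ is bounded. Suppose not. Then $\chi_{2^j}\to\infty$, by (6) and (7).

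For large $j$, let $h=h(j)$ be the largest integer with $2^{hd}\le(\log j)/100$. Put

$$n:=2^j,\qquad m:=2^{j-h},\qquad x_j:=2^{hd}b_m .$$

By (4),

$$x_j/c_n\ge C^{-1}(2^{hd}\chi_m/\log j)^{1/2}\to\infty .$$

Note that $P(G>1)>e^{-2}$, and that $j\mapsto j-h(j)$ is eventually at most two-to-one. By Lemma 3.5(a) and Theorem 4.2, there is a set $\mathcal I$ of regular integers $j$, of density one, on which $P(S_m>b_m)\ge e^{-2}$. For $j\in\mathcal I$, association gives

$$P(S_n>x_j)\ge P(S_m>b_m)^{2^{hd}}\ge j^{-1/50}.$$

Let $\psi(u):=\min\{1,(1+u)_+\}$, and define

$$T_J:=\sum_{j\in\mathcal I,\ J<j\le2J}\psi\big((S_{2^j}-x_j)/b_{2^j}\big).$$

Then $ET_J\ge C^{-1}J^{49/50}$ for large $J$, while (11) gives $\operatorname{var}T_J\le CJ^{7/4}$. Hence $P(T_J>0)\to1$. So, almost surely, $S_{2^j}>x_j-b_{2^j}$ for infinitely many $j$. Since $b_n\le Cc_n$, this gives $\limsup S_n/c_n=\infty$ a.s., a contradiction. □

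REMARK. If $\sigma^2<\infty$, then $\chi_n\le ES_n^2/n^d\le\sigma^2$. By (6) and (13), $\chi_n\to\sigma^2$. Theorem 4.2 then gives (1) along all integers, with $b_n\sim\sigma n^{d/2}$. So the case of finite susceptibility, raised for $d\ge3$ by Newman and Wright (1982), is included. The new phenomena in this paper concern $\sigma^2=\infty$.

## APPENDIX

PROOF OF LEMMA 3.1. (a) For real $u,v,x$,

$$(u+v-x)_+=\int\mathbf 1\{u>t,\ v>x-t\}\,dt .$$

By association, $P(U_1>t,\,U_2>x-t)\ge P(U_1>t)P(U_2>x-t)$. Integrating in $t$ proves the case $k=2$. The general case follows by induction, since $U_1+\dots+U_{k-1}$ is nondecreasing.

(b) Let $s:=E|Y|/2=EY_+$. For $x\ge0$,

$$E(Y-x)_+\ge(s-x)_+\ge E(s\eta-x)_+ .$$

For $x<0$, apply this to $-Y$ and use $E(Y-x)_+=E(x-Y)_+-x$. □

EXAMPLE. Let $d=1$. Put $k_0:=0$, and for $r\ge1$ put $k_r:=r!$ and $g_r:=k_r-k_{r-1}$. Choose increasing integers $n_r$ such that

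$$n_r\ge2^{rk_{r+1}},\qquad n_r\sum_{r'>r}(g_{r'}/n_{r'})^{1/2}\le1 .$$

The indices $k\in(k_{r-1},k_r]$ form the $r$th *group*; for them, set $\lambda_k:=1/(n_rg_r)$. Let $\pi_i^k$, $i\in\mathbf Z$, $k\ge1$, be independent Poisson variables with means $\lambda_k$. Define

$$X_j:=\sum_{k\ge1}2^{-k}\lambda_k^{-1/2}\sum_{j-2^k<i\le j}(\pi_i^k-\lambda_k).$$

The $k$th term has covariance function $4^{-k}(2^k-|j|)_+$, whose sum over $j$ is 1. So the series converges in $L^2$, and $K(n)=\log_2n+O(1)$. The sequence is stationary, and it is associated as a limit of nondecreasing functions of independent variables.

The first $r$ groups contribute at most $nk_r$ to the variance of $S_n$. Since $E|\pi_i^k-\lambda_k|\le2\lambda_k$, the later groups contribute at most 2 to $S_n$ in $L^1$ when $n\le n_r$. For $n_{r-1}<n\le n_r$ we have $k_r=o(\log n)$. Therefore $S_n/(nK(n))^{1/2}\to0$ in $L^1$.

Now take $n=n_r$ and divide $S_n$ by $(n_rg_r)^{1/2}$. The earlier groups are negligible because $k_{r-1}/g_r\to0$, and so are the later ones. The contribution of the $r$th group differs from

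$$\sum_{k_{r-1}<k\le k_r}\ \sum_{i=1}^{n_r}(\pi_i^k-\lambda_k)$$

by a centered variable with variance at most $2^{k_r+1}/n_r\to0$. The displayed sum is a centered Poisson variable with parameter 1.

Thus the normalized sums have a Poisson limit along $(n_r)$. By Theorem 1.1, they have a Gaussian limit along another subsequence. By the convergence of types theorem, no centering and scaling gives a nondegenerate limit along all integers.
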